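\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A cubic NLS system with large data]{Sharp polynomial amplification for a system of cubic nonlinear Schr\"odinger equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kita, Masaki, Segata and Uriya found a triangular system of cubic Schr\"odinger equations on the line whose second component decays polynomially more slowly than a free solution. Their analysis requires the first component to be small. We remove this assumption. In the defocusing case we treat all data. In the focusing case we assume that the first component has modified scattering, which is part of the conclusion and hence necessary. We obtain the asymptotic profile and show that, generically, the $L^\infty$ norm of the second component is of exact order $t^{-1/2+\Gamma}$, where $\Gamma$ is explicit and can be arbitrarily large. For data with the weight $\jb{x}^s$, the limit ODE describes the solution along every ray if $\Gamma<s-1/2$, and generically fails to do so if $\Gamma>s-1/2$. We also determine the generic growth exponent in every cone.
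\end{abstract}

\maketitle

\section{Introduction}

\subsection{A triangular system of cubic NLS equations}
We study the behavior as $t\to\infty$ of large solutions to
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&\mathcal L u_1=3\lambda_1|u_1|^2u_1, && t\in\R,\ x\in\R,\\
&\mathcal L u_2=\lambda_6(2|u_1|^2u_2+u_1^2\overline{u_2}), && t\in\R,\ x\in\R,\\
&u_1(0)=u_{1,0},\quad u_2(0)=u_{2,0}.
\end{aligned}
\right.
\end{equation}
Here $\mathcal L=i\pt_t+\frac12\pt_x^2$, the unknowns are complex-valued, and $\lambda_1,\lambda_6\in\R$. We put
\[
\eta=3\lambda_1-2\lambda_6,\qquad \mu=\sqrt{(\lambda_6^2-\eta^2)_+},
\]
where $a_+=\max\{a,0\}$. The number $\mu$ is positive exactly when
\begin{equation}\label{cond}
(\lambda_6-\lambda_1)(\lambda_6-3\lambda_1)<0 .
\end{equation}
This is the case of main interest, although our first theorem covers all coefficients.

A localized free solution decays like $t^{-1/2}$. The first equation of \eqref{NLS} is the scalar cubic equation, whose small solutions keep this rate and acquire a logarithmic phase (Ozawa \cite{Oz}, Hayashi and Naumkin \cite{HN}). In the defocusing case, Deift and Zhou \cite{DZ} proved the same for data of any size by inverse scattering.

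For a system, the amplitude may change as well. One expects that
$u_j\approx t^{-1/2}e^{ix^2/2t-i\pi/4}F_j(t,x/t)$,
where the profiles $F_j$ solve a system of ordinary differential equations. This has been proved for small solutions of several classes of systems; see \cite{KS,Ma}. For \eqref{NLS} the limit system is
\begin{equation}\label{ODE}
it\pt_tF_1=3\lambda_1|F_1|^2F_1,\qquad
it\pt_tF_2=\lambda_6(2|F_1|^2F_2+F_1^2\overline{F_2}).
\end{equation}
Masaki, Segata and Uriya \cite{MSU} justified \eqref{ODE} for small data when \eqref{cond} fails. Then $F_2$ is bounded or grows logarithmically.

The case \eqref{cond} is due to Kita, Masaki, Segata and Uriya \cite{KMSU}. If the norm $\varepsilon_1$ of $u_{1,0}$ in $H^1\cap H^{0,1}$ is small, they prove that $\|u_2(t)\|_{L^\infty}\lesssim t^{-1/2+C\varepsilon_1^2}$, and they justify \eqref{ODE} up to an error $O(t^{-3/4+C\varepsilon_1^2})$. The profile $F_2$ now contains the factor $t^{\mu|F_1|^2}$. To show that the slow decay really occurs, they construct particular solutions from small final states. More recently, polynomial amplitude factors were obtained in \cite{MSU2} for a fully coupled integrable system, with small and exponentially localized data. We know of no result on the asymptotics of \eqref{NLS} under \eqref{cond} with a large first component.

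Two difficulties appear when $u_1$ is large. First, the energy method bounds the weighted norm of $u_2$ by a power of $t$ that exceeds the power predicted by \eqref{ODE}. The reduction to the ODE gains only $t^{-1/4}$, which does not make up for the difference. We therefore prove that the flow of the second equation has, up to an arbitrarily small loss, the same growth exponent as the ODE.

For $\lambda_6=3\lambda_1$ the second equation is the linearization of the first, and the exponent is zero. In that case such an estimate was proved by Shen and Wu \cite{SW} in their construction of modified wave operators. Related earlier work is due to Banica and Vega \cite{BV} and to Kawamoto and Mizutani \cite{KM}. Our Proposition~\ref{P:L2} follows the scheme of \cite{SW}: long intervals in $\log t$, an ODE estimate at low frequencies, and a normal form at high frequencies.

The second difficulty is specific to \eqref{cond}. The amplification depends on the velocity $x/t$. A wave coming from the tail of $u_{1,0}$ may cross a strongly amplified ray, create there a wave in the second component, and carry it to a weakly amplified ray. We measure this effect by a localized estimate, and we show that the estimate is sharp. Tails which refocus at a late time were used by Fan and Zhao \cite{FZ} to produce slow scattering.

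\subsection{Main results}
We write $A\lesssim B$ if $A\le CB$, and $\jb{x}=(1+x^2)^{1/2}$. Let $\mathcal F$ be the unitary Fourier transform and $U(t)=e^{it\pt_x^2/2}$. For $t>0$ we have $U(t)=M(t)D(t)\mathcal FM(t)$, where
\[
M(t)f=e^{ix^2/2t}f,\qquad D(t)f=t^{-1/2}e^{-i\pi/4}f(x/t).
\]
For $s\ge1$ we set
\[
H^{0,s}=\{f:\jb{x}^sf\in L^2\},\qquad X^s=H^1\cap H^{0,s},\qquad |J|^s=U(t)|x|^sU(-t).
\]

For data in $X^s\times X^s$, the problem \eqref{NLS} has a unique global solution with $U(-t)u_j\in C(\R;X^s)$. For each $t$, the map from the data to $(U(-t)u_1,U(-t)u_2)$ is a homeomorphism of $X^s\times X^s$. This is standard (see \cite{Caz,HN}): $\|u_1\|_{H^1}$ is bounded by the conservation laws, the second equation is real-linear in $u_2$, and $|J|^s=M|t\pt_x|^sM^{-1}$ obeys the usual product estimate on gauge invariant terms.

We say that $u_{1,0}$ satisfies (H) if there are $W_1\in L^\infty$ and $\kappa>0$ such that
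\begin{equation}\tag{H}
u_1(t)=M(t)D(t)F_1(t)+O(t^{-\frac12-\kappa})\ \text{ in }L^\infty,\qquad
F_1=W_1e^{-3i\lambda_1|W_1|^2\log t}.
\end{equation}
This holds for \emph{every} $u_{1,0}\in X^1$ if $\lambda_1\ge0$, and for small $u_{1,0}$ if $\lambda_1<0$. Under (H), the function $W_1$ is continuous and vanishes at infinity. These facts are explained in Section~\ref{S:first}. We define
\[
\gamma(\xi)=\mu|W_1(\xi)|^2,\qquad \Gamma=\max_{\R}\gamma,\qquad \Gamma_s=\Gamma-s+\tfrac12 .
\]
The solutions of the second equation of \eqref{ODE} are
\begin{equation}\label{F2}
F_2=e^{-3i\lambda_1|W_1|^2\log t}\,t^{\cA}W_2,\qquad
\cA(\xi)z=i\eta|W_1(\xi)|^2z-i\lambda_6W_1(\xi)^2\bar z .
\end{equation}
The map $\cA$ is real-linear and $\cA^2=(\lambda_6^2-\eta^2)|W_1|^4$. Under \eqref{cond} we therefore have
\begin{equation}\label{Pi}
t^{\cA}=t^{\gamma}\Pi_++t^{-\gamma}\Pi_-,\qquad
\Pi_\pm z=\frac1{2\mu}\Big((\mu\pm i\eta)z\mp i\lambda_6\frac{W_1^2}{|W_1|^2}\bar z\Big).
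\end{equation}
Where $W_1=0$ we set $\Pi_+=1$ and $\Pi_-=0$. The $\Pi_\pm$ are complementary projections, bounded uniformly in $\xi$.

\begin{theo}\label{T1}
Let $\lambda_1,\lambda_6\in\R$, $s\ge1$ and $u_{1,0},u_{2,0}\in X^s$. If $\lambda_1<0$, assume \textup{(H)}. Then, for every $\ep>0$ and all $t\ge1$,
\begin{equation}\label{bounds}
\|u_1\|_{H^1}+\||J|^su_1\|_{L^2}\lesssim t^\ep,\qquad
\|u_2\|_{H^1}+\||J|^su_2\|_{L^2}\lesssim t^{\Gamma+\ep},
\end{equation}
\begin{equation}\label{sup}
\|u_2\|_{L^\infty}\lesssim
\begin{cases}t^{-\frac12+\Gamma}&\text{if }\lambda_6^2\ne\eta^2,\\ t^{-\frac12}(1+\log t)&\text{if }\lambda_6^2=\eta^2.\end{cases}
\end{equation}
Moreover, for every $\ep>0$ there is $W_2\in L^\infty$ such that, for $t\ge1$ and $x\in\R$,
\begin{align}
|u_1-M(t)D(t)F_1|&\lesssim t^{-\frac12-\theta_0+\ep},&
\theta_0&=\min\{1,\tfrac s2-\tfrac14\},\label{as1}\\
|u_2-M(t)D(t)F_2|&\lesssim t^{-\frac12+\rho(x/t)+\ep},&
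\rho&=\max\{\Gamma_s,\tfrac12(\gamma+\Gamma_s),\gamma-1\}.\label{as2}
\end{align}
In particular, $u_2=M(t)D(t)F_2+O(t^{-\frac34+\Gamma+\ep})$ in $L^\infty$.
\end{theo}

The constants depend on $\ep$, $s$, the coefficients and the data. Negative times are covered by the symmetry $u_j(t)\mapsto\overline{u_j(-t)}$. For $s=1$, Theorem~\ref{T1} gives the decay and asymptotic statements of \cite[Theorem 1.1]{KMSU} without smallness and with an explicit exponent. It also extends the results of \cite{MSU} on \eqref{NLS} to large data.

\begin{rem}\label{R:explicit}
If $\lambda_1>0$, the exponent can be read off from the data. Let $\mathsf a(\xi)$ be the reciprocal of the transmission coefficient of the Zakharov--Shabat system with potential $q_0=\sqrt{3\lambda_1}\,u_{1,0}$. By \eqref{DZ} below, $\gamma=\frac{\mu}{3\pi\lambda_1}\log|\mathsf a|$. The Picard series for $\mathsf a$ shows that $q_0\mapsto\mathsf a$ is continuous from $L^1$ to $L^\infty$, and that $|\mathsf a|\le\cosh\|q_0\|_{L^1}$, with equality at $\xi=0$ if $q_0\ge0$. Hence $\Gamma$ is continuous on $X^s$, and
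\[
\Gamma=\frac{\mu}{3\pi\lambda_1}\log\cosh\big(\sqrt{3\lambda_1}\,\|u_{1,0}\|_{L^1}\big)\qquad\text{if }u_{1,0}\ge0 .
\]
Under \eqref{cond}, every positive value of $\Gamma$ occurs.
\end{rem}

The exponent $\rho(\xi)$ is smaller than $\gamma(\xi)$ exactly on the set
\[
\Omega=\{\xi\in\R:\gamma(\xi)>\Gamma_s\}.
\]
This set contains all maximum points of $\gamma$, and it is the whole line if $\Gamma<s-1/2$. Our second result shows that neither the exponent in \eqref{sup} nor the threshold $\Gamma_s$ can be improved.

\begin{theo}\label{T2}
Assume \eqref{cond} and let $s\ge1$.

\textup{(i)} Let $u_{1,0}\in X^s\setminus\{0\}$ satisfy \textup{(H)}. Then $\Gamma>0$. For every $u_{2,0}\in X^s$, the limit
\[
\beta(\xi)=\lim_{t\to\infty}t^{-\gamma(\xi)}e^{3i\lambda_1|W_1(\xi)|^2\log t}\,\big(D(t)^{-1}M(t)^{-1}u_2(t)\big)(\xi)
\]
exists for $\xi\in\Omega$, and
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac12-\Gamma}\|u_2(t)\|_{L^\infty}=\max\{|\beta(\xi)|:\gamma(\xi)=\Gamma\}.
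\end{equation}
The data $u_{2,0}$ for which this limit vanishes form a proper closed real subspace of $X^s$. For all other data, we also have $\|u_2(t)\|_{L^2}=t^{\Gamma+o(1)}$.

\textup{(ii)} There is a meagre set $\mathcal M\subset X^s\times X^s$ with the following property. If $(u_{1,0},u_{2,0})\notin\mathcal M$ and $u_{1,0}$ satisfies \textup{(H)}, then for every nonempty open interval $I$,
\begin{equation}\label{cone}
\limsup_{t\to\infty}\frac{\log\sup_{x/t\in I}|u_2(t,x)|}{\log t}
=-\frac12+\max\Big\{\sup_I\gamma,\ \Gamma_s\Big\}.
\end{equation}
\end{theo}

\begin{rem}
Let $\lambda_1>0$. By Remark~\ref{R:explicit}, the data with $\Gamma>s-1/2$ form a nonempty open set. For these data $\sup_I\gamma<\Gamma_s$ if $I$ is far from the origin. By \eqref{cone}, for generic such data, $u_2$ is larger in that cone, by a power of $t$ along a sequence of times, than any profile \eqref{F2} with bounded $W_2$. So the description by \eqref{ODE} at all velocities holds for $\Gamma<s-1/2$ and fails generically for $\Gamma>s-1/2$. For $s=1$ the transition occurs precisely where $u_2$ ceases to decay. We do not decide the case $\Gamma=s-1/2$, and we do not claim that the rate in \eqref{as2} is optimal inside $\Omega$.
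\end{rem}

\begin{rem}
Since \eqref{as1} implies (H), this hypothesis is necessary in Theorem~\ref{T1}. We do not characterize the focusing data which satisfy it. For generic soliton-free data, the formula in (H) is known in each cone of bounded velocities \cite{BJM}.

Without (H), no polynomial bound holds. Assume \eqref{cond} and $\lambda_1<0$, and take the soliton $u_1=e^{it/2}Q$ with $Q=|3\lambda_1|^{-1/2}\operatorname{sech}x$. Writing $u_2=e^{it/2}(p+iq)$, we get $p_t=L_-q$ and $q_t=-L_+p$, where $L_\pm=\frac12(1-\pt_x^2)+(2\pm1)\lambda_6Q^2$. By \eqref{cond}, $L_-$ is positive definite and $(L_+Q,Q)<0$. We apply the classical convexity argument. Take $p(0)=Q$ and $p_t(0)=kQ$, with $k>0$ such that the conserved quantity $(L_-^{-1}p_t,p_t)+(L_+p,p)$ vanishes. Then $V=(L_-^{-1}p,p)$ satisfies $V''=4(L_-^{-1}p_t,p_t)\ge(V')^2/V$. Thus $\log V$ is convex, and $\|u_2\|_{L^2}\gtrsim e^{kt}$.
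\end{rem}

Section~2 contains the estimates for the linear flow and the proof of Theorem~\ref{T1}. The lower bounds of Theorem~\ref{T2} are proved in Section~3.

\section{Proof of Theorem \ref{T1}}

For $t\ge1$ let $v_j=D(t)^{-1}M(t)^{-1}u_j=\mathcal FM(t)U(-t)u_j$. Then $|u_j(t,x)|=t^{-1/2}|v_j(t,x/t)|$ and $\|v_j\|_{\dot H^s}=\||J|^su_j\|_{L^2}$. With $\pt=\pt_\xi$ and $\cD=i\pt_t+\frac1{2t^2}\pt^2$, the system becomes
\begin{align}
\cD v_1&=3\lambda_1t^{-1}|v_1|^2v_1,\label{v1}\\
\cD v_2&=t^{-1}\cN(v_1)v_2,\qquad \cN(a)f=\lambda_6(2|a|^2f+a^2\bar f).\label{v2}
\end{align}
For each $t\ge1$, the map from the data to $(v_1(t),v_2(t))$ is a homeomorphism onto $Y\times Y$, where $Y=H^s\cap H^{0,1}$. It is real-linear in the second component.

In this section $A\lessapprox B$ means that $A\le C_\ep t^\ep B$ for every $\ep>0$. Constants may depend on $u_1$, but not on $t$, $\xi$, or the initial time $t_0\ge1$ used below. A \emph{cutoff} is a smooth function with values in $[0,1]$ all of whose derivatives are bounded. Real even Fourier multipliers commute with complex conjugation, and we use this without comment.

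\subsection{The first component}\label{S:first}
For $\lambda_1=0$, (H) is the usual asymptotic formula for a free solution. For small data it is proved in \cite{HN}; see also \cite[Section 2.1]{KMSU}. For $\lambda_1>0$ we use the following result.

\begin{theo}[Deift and Zhou {\cite[Theorem 1.10]{DZ}}]
Let $q$ solve $iq_t+q_{xx}=2|q|^2q$ with $q(0)\in X^1$, and let $\mathsf r$ be the reflection coefficient of $q(0)$, so that $\|\mathsf r\|_{L^\infty}<1$. Put $\nu=-\frac1{2\pi}\log(1-|\mathsf r|^2)$. There is a function $\alpha$ with $|\alpha|^2=\nu/2$ such that, for every $0<\kappa<1/4$ and uniformly in $x$,
\[
q(t,x)=t^{-\frac12}\alpha(\tfrac x{2t})e^{\frac{ix^2}{4t}-i\nu(\frac x{2t})\log2t}+O(t^{-\frac12-\kappa})\qquad\text{as }t\to\infty .
\]
\end{theo}

Applied to $q(t,x)=\sqrt{3\lambda_1}\,u_1(2t,x)$, this gives (H) with
\begin{equation}\label{DZ}
3\lambda_1|W_1|^2=\nu=\pi^{-1}\log|\mathsf a| .
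\end{equation}
From now on we use only (H), which reads $\|v_1-F_1\|_{L^\infty}\lesssim t^{-\kappa}$.

\begin{lem}\label{L:holder}
The function $W_1$ is H\"older continuous and vanishes at infinity.
\end{lem}

\begin{proof}
We have $v_1(t)\in H^1\subset C_0(\R)$. By (H), first $|W_1|$ and then $W_1$ is a uniform limit of functions in $C_0(\R)$. Since $v_1$ is bounded, Gronwall's inequality gives $\|v_1\|_{H^1}\lesssim t^C$ for some $C>0$. Hence
\[
|F_1(t,\xi)-F_1(t,\xi')|\lesssim t^{-\kappa}+t^C|\xi-\xi'|^{1/2}.
\]
For $|\xi-\xi'|\le1$ choose $t=|\xi-\xi'|^{-1/(2C+2\kappa)}$. This shows that $|W_1|$ is H\"older continuous. Removing the phase then costs only a factor $1+\log t$.
\end{proof}

\subsection{The linear flow in $L^2$}
For a cutoff $\chi$ put
\[
\cN_\chi(a)f=(3\lambda_1-\chi\eta)|a|^2f+\chi\lambda_6a^2\bar f,\qquad G_\chi=\sup_\R\chi\gamma .
\]
Thus $\cN_\chi=\cN$ where $\chi=1$. Let $S_\chi(t,t_0)$ be the real-linear propagator of $\cD f=t^{-1}\cN_\chi(v_1)f$. We begin with an ODE estimate.

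\begin{lem}\label{L:ode}
Let $R,\ep>0$. There is $C=C(R,\ep)$ with the following property. If $a\in\R$, $b\in\C$, $|a|,|b|\le R$ and $\Lambda\ge0$, then every solution of $i\tau B'=(\Lambda/\tau+a)B+b\bar B$ satisfies
\[
|B(\tau)|\le C(\tau/\tau_0)^{g+\ep}|B(\tau_0)|,\qquad 0<\tau_0\le\tau,\quad g=\sqrt{(|b|^2-a^2)_+}.
\]
\end{lem}

\begin{proof}
For $\tau\le\Lambda/(3R)$, the function $\omega=\Lambda/\tau+a$ is decreasing and at least $2R$. So $\mathcal E=|B|^2+\omega^{-1}\Re(\bar bB^2)$ lies between $\frac12|B|^2$ and $\frac32|B|^2$. The equation gives
\[
\mathcal E'=(\omega^{-1})'\Re(\bar bB^2)\le2R(\omega^{-1})'\mathcal E .
\]
Thus $\mathcal E$ grows at most by the factor $e$ in this range.

The map $\cA_0z=-i(az+b\bar z)$ has square $|b|^2-a^2$, whence $|\tau^{\cA_0}|\le(1+2R\log\tau)\tau^g\lesssim\tau^{g+\ep}$ for $\tau\ge1$. In the range $\tau\ge\Lambda/(3R)$ the remaining coefficient $\Lambda\tau^{-2}$ has integral at most $3R$. Duhamel's formula and Gronwall's inequality finish the proof.
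\end{proof}

\begin{prop}\label{P:L2}
For every cutoff $\chi$ and $\ep>0$,
\[
\|S_\chi(t,t_0)\|_{L^2\to L^2}\le C_\ep(t/t_0)^{G_\chi+\ep},\qquad t\ge t_0\ge1 .
\]
\end{prop}

\begin{proof}
Write $G=G_\chi$. We shall find $C_\ep$ such that, for every $L>1$,
\begin{equation}\label{block}
\limsup_{T\to\infty}\|S_\chi(LT,T)\|\le C_\ep L^{G+\ep}.
\end{equation}
This suffices. Indeed, if $L^\ep\ge2C_\ep$, then $\|S_\chi(LT,T)\|\le L^{G+2\ep}$ for all large $T$. We iterate this bound, and use the crude estimate $\|S_\chi(t,t_0)\|\le(t/t_0)^C$ for a bounded initial interval and for the last incomplete step.

Fix $L$. For a solution $f$, put $w(\tau,y)=f(T\tau,y/\sqrt T)$ for $1\le\tau\le L$, and normalize $\|w(1)\|_{L^2}=1$. Then $\|w(\tau)\|_{L^2}\le C_L$. Below, $o(1)$ denotes quantities which tend to zero as $T\to\infty$, uniformly in $\tau$ and $w(1)$; for functions this is meant in $L^2$. By (H),
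\[
i\pt_\tau w+\tfrac1{2\tau^2}\pt_y^2w=\tau^{-1}(pw+q\bar w)+o(1),
\]
where $p=(3\lambda_1-\chi\eta)|W_1|^2$ and $q=\chi\lambda_6F_1^2$ are evaluated at $(T\tau,y/\sqrt T)$. The functions $p$, $q$, $\pt_\tau q$ are bounded. By Lemma~\ref{L:holder}, the $C^\alpha_y$ seminorms of $p$ and $q$ are $O(T^{-\alpha/2}\log T)$ for some $\alpha>0$.

Let $K\ge1$, to be chosen depending on $L$. Take smooth real even functions $m_0,\dots,m_n$ with $\sum m_j^2=1$ and with the following properties. The function $m_0(k)$ vanishes for $|k|\le K$. For $j\ge1$, there is $\Lambda_j\ge0$ such that $|k^2/2-\Lambda_j|\le1$ on the support of $m_j$. Each $m_j$ differs from a constant by a test function. By Schur's test, the commutators of $m_j(|\pt_y|)$ with $p$ and $q$ have norm $o(1)$. Hence each $w_j=m_j(|\pt_y|)w$ solves the same equation as $w$, up to $o(1)$.

\emph{Bounded frequencies.} For $j\ge1$,
\[
i\tau\pt_\tau w_j=(\Lambda_j/\tau+p)w_j+q\bar w_j+r_j,\qquad \|r_j\|_{L^2}\le\tau^{-1}\|w_j\|_{L^2}+o(1).
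\]
For each $y$, multiplication by $e^{3i\lambda_1|W_1|^2\log(T\tau)}$ turns the homogeneous part into the equation of Lemma~\ref{L:ode}, with $a=-\chi\eta|W_1|^2$, $b=\chi\lambda_6W_1^2$ and $g=\chi\gamma\le G$. Since $\int_1^\infty\tau^{-2}d\tau=1$, Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{low}
\|w_j(L)\|_{L^2}\le C_\ep L^{G+\ep}\|w_j(1)\|_{L^2}+o(1),
\end{equation}
where $C_\ep$ is independent of $L$, $K$ and $j$.

\emph{High frequencies.} Let $q^\sharp$ be the convolution of $q$ in $y$ with a fixed test function of integral one. Then $\|q-q^\sharp\|_{L^\infty}=o(1)$, and $q^\sharp$, $\pt_\tau q^\sharp$ are bounded with all their $y$-derivatives. Since $p$ is real,
\[
\frac d{d\tau}\|w_0\|_{L^2}^2=-\frac2\tau\Im\int\overline{q^\sharp}\,w_0^2\,dy+o(1).
\]
Put $\Theta=\int\overline{q^\sharp}\,w_0\,\pt_y^{-2}w_0\,dy$, which is $O_L(K^{-2})$. The function $\pt_\tau w_0-\frac i{2\tau^2}\pt_y^2w_0$ is $O_L(1)$ in $L^2$ and has frequencies $|k|\ge K$. Integrating by parts twice, we find
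\[
\Theta'=\frac i{\tau^2}\int\overline{q^\sharp}\,w_0^2\,dy+O_L(K^{-1}).
\]
An integration by parts in $\tau$ now gives
\begin{equation}\label{high}
\|w_0(L)\|_{L^2}^2\le\|w_0(1)\|_{L^2}^2+C_LK^{-1}+o(1).
\end{equation}
Choose $K\ge C_L$. As $\|w\|_{L^2}^2=\sum\|w_j\|_{L^2}^2$, the estimates \eqref{low} and \eqref{high} imply \eqref{block}.
\end{proof}

\subsection{Global and local bounds}
The linearization of \eqref{v1} at $v_1$ is \eqref{v2} with $\lambda_6$ replaced by $3\lambda_1$. For this choice $\mu=0$. We denote its propagator by $S^{\mathrm{lin}}$.

\begin{lem}\label{L:Hs}
We have $\|v_1\|_{H^s}\lessapprox1$. For $0\le\sigma\le s$ and every cutoff $\chi$,
\begin{equation}\label{Hs}
\|S_\chi(t,t_0)\|_{H^\sigma\to H^\sigma}\lessapprox(t/t_0)^{G_\chi},\qquad
\|S^{\mathrm{lin}}(t,t_0)\|_{H^\sigma\to H^\sigma}\lessapprox1 .
\end{equation}
\end{lem}

\begin{proof}
For $r\ge1$ we have $|\jb k^r-\jb{k'}^r|\lesssim\jb{k-k'}^r+\jb{k-k'}^{1/4}\jb{k'}^{r-1/4}$. Young's inequality and $H^{3/4}\subset\mathcal FL^1$ then give
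\[
\|[\jb\pt^r,p]f\|_{L^2}\lesssim\|p\|_{H^r}\|f\|_{H^{r-1/4}}
\lesssim\|p\|_{H^r}\|f\|_{L^2}^{\frac1{4r}}\|f\|_{H^r}^{1-\frac1{4r}} .
\]
Suppose that $\|v_1\|_{H^r}\lessapprox1$ for some $r\in[1,s]$. Let $f(t)=S_\chi(t,t_0)f_0$ with $\|f_0\|_{H^r}=1$, and put $Z(t)=\sup_{t_0\le\tau\le t}(\tau/t_0)^{-G_\chi}\|f(\tau)\|_{H^r}$. We apply Proposition~\ref{P:L2} to $f$ and to the equation for $\jb\pt^rf$, and obtain $Z\lessapprox1+Z^{1-1/(4r)}$. Hence $Z\lessapprox1$. By interpolation, the first bound in \eqref{Hs} holds for $0\le\sigma\le r$. The second is a special case, because $\lambda_6$ is arbitrary.

Now $\pt v_1(t)=S^{\mathrm{lin}}(t,1)\pt v_1(1)$, and $\|v_1\|_{L^2}$ is conserved. So Proposition~\ref{P:L2} gives $\|v_1\|_{H^1}\lessapprox1$. By the preceding paragraph, a bound for $v_1$ in $H^r$ implies one in $H^{\min\{r+1,s\}}$. Finitely many steps complete the proof.
\end{proof}

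We record some consequences. Since $H^s$ functions are multipliers on $H^\sigma$,
\begin{equation}\label{mult}
\|\cN(v_1)f\|_{H^\sigma}\lessapprox\|f\|_{H^\sigma},\qquad0\le\sigma\le s .
\end{equation}
Next, $D^{-1}M^{-1}\pt_xu_1=(i\xi+t^{-1}\pt)v_1$ is bounded in $L^2$. Therefore
\begin{equation}\label{tail}
\|\xi v_1\|_{L^2}\lesssim1,\qquad |v_1(t,\xi)|^2\lessapprox\jb\xi^{-1},\qquad \|W_1\|_{L^2}=\|u_{1,0}\|_{L^2}.
\end{equation}
The second bound follows from $|\xi||v_1(\xi)|^2\le2\|\xi v_1\|_{L^2}\|\pt v_1\|_{L^2}$. The identity follows from the first bound, (H) and the conservation of mass.

Lemma~\ref{L:Hs} also gives $\|v_2\|_{H^s}\lessapprox t^\Gamma$. The function $D^{-1}M^{-1}\pt_xu_2$ solves \eqref{v2} with a source whose $L^2$ norm is at most $Ct^{-1}\|v_2\|_{L^\infty}\|\pt_xu_1\|_{L^2}$. By Proposition~\ref{P:L2}, $\|\pt_xu_2\|_{L^2}\lessapprox t^\Gamma$. This proves \eqref{bounds}.

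The next lemma limits the influence of strongly amplified velocities on the others. Each derivative given up gains a factor $t^{-1}$.

\begin{lem}\label{L:local}
Let $g\ge0$, let $\chi$ be a cutoff with $\gamma\le g$ on its support, and let $0\le\sigma\le s$. If $v$ solves \eqref{v2} and $\|v(t_0)\|_{H^s}\le1$, then
\[
\|\chi v(t)\|_{H^\sigma}\lessapprox(t/t_0)^{\max\{g,\,\Gamma-s+\sigma\}},\qquad t\ge t_0 .
\]
\end{lem}

\begin{proof}
Fix $\ep>0$. Since $\gamma$ is uniformly continuous, there is a cutoff $\tilde\chi$ which equals one on $\operatorname{supp}\chi$ and has $\gamma\le g+\ep$ on its support. Let $P=m(|\pt|/t)$, where $m\in C_c^\infty$ is real and equals one near zero. For $0\le r\le s$,
\begin{equation}\label{P}
\|(1-P)h\|_{H^r}+\|t(\pt_tP)h\|_{H^r}\lesssim t^{r-s}\|h\|_{H^s}.
\end{equation}
By Lemma~\ref{L:Hs} and $t\ge t/t_0$, we have $t^{\sigma-s}\|v\|_{H^s}\lessapprox(t/t_0)^{\Gamma-s+\sigma}$. It is therefore enough to estimate $f=\chi Pv$. Omitting $v_1$ from the notation, we have
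\[
t\cD f-\cN_{\tilde\chi}f=\tfrac1{2t}[\pt^2,\chi]Pv+i\chi\,t(\pt_tP)v+\chi\cN(1-P)v-\chi(1-P)\cN v .
\]
By \eqref{mult} and \eqref{P}, the $H^\sigma$ norm of the last three terms is $\lessapprox t^{\sigma-s}\|v\|_{H^s}$.

If $\sigma\ge s-1$, the first term obeys the same bound, because $\|Pv\|_{H^{\sigma+1}}\lesssim t^{\sigma+1-s}\|v\|_{H^s}$. If $\sigma<s-1$, we assume by induction that the lemma holds for $\sigma+1$, for all $g$ and $\chi$. Then the $H^\sigma$ norm of the first term is at most a constant times
\[
t^{-1}\|\tilde\chi v\|_{H^{\sigma+1}}+t^{-1}\|(1-P)v\|_{H^{\sigma+1}}
\lessapprox(t/t_0)^{\max\{g+\ep,\,\Gamma-s+\sigma\}} .
\]
In both cases, Duhamel's formula and \eqref{Hs} with $G_{\tilde\chi}\le g+\ep$ yield
$\|f\|_{H^\sigma}\lessapprox(t/t_0)^{\max\{g+\ep,\,\Gamma-s+\sigma\}}$. As $\ep$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Asymptotic behavior}
We derive the ODE for local averages of $v_j$, as in the wave packet method of Ifrim and Tataru \cite{IT}. Let $\varphi\in C_c^\infty((-d,d))$ be even and nonnegative with integral one, and put $Q_tf=t^{1/2}\varphi(t^{1/2}\,\cdot)*f$. Let $\mathcal T$ be any of the operators
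\[
Q_t-1,\qquad t\pt_tQ_t,\qquad t^{-1}\pt^2Q_t .
\]
Its symbol is $O(\min\{k^2/t,1\})$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{moll}
\|\mathcal Tf\|_{L^\infty}\lesssim t^{-\frac12(\sigma-\frac12)}\|f\|_{H^\sigma},\qquad\tfrac12<\sigma<\tfrac52 .
\end{equation}
Moreover, $\mathcal Tf(\xi)$ depends only on the values of $f$ on $[\xi-d,\xi+d]$.

We first prove \eqref{as1}. Let $A=Q_tv_1$. By \eqref{v1}, \eqref{moll} and Lemma~\ref{L:Hs},
\[
|A-v_1|+\big|it\pt_tA-3\lambda_1|A|^2A\big|\lessapprox t^{-\theta_0}.
\]
Thus $|t\pt_t|A|^2|\lessapprox t^{-\theta_0}$, and $|A|^2\to|W_1|^2$ by (H). Hence $||A|^2-|W_1|^2|\lessapprox t^{-\theta_0}$. It follows that $|t\pt_t(Ae^{3i\lambda_1|W_1|^2\log t})|\lessapprox t^{-\theta_0}$. The function in parentheses tends to $W_1$, so
\begin{equation}\label{v1as}
\|v_1-F_1\|_{L^\infty}\lessapprox t^{-\theta_0}.
\end{equation}

For the second component, put
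\[
\gamma^*=\max\{\gamma,\Gamma_s\},\qquad\theta=\min\{1,\tfrac12(\gamma-\Gamma_s)_+\}.
\]
Then $\rho=\gamma^*-\theta$, $\theta\le\theta_0$, $\Gamma_s+2\theta\le\gamma^*$ and $\rho\le\Gamma-\frac14$. To a solution $v$ of \eqref{v2} we associate $w=e^{3i\lambda_1|W_1|^2\log t}v$.

\begin{lem}\label{L:red}
Let $v$ solve \eqref{v2} with $\|v(t_0)\|_{H^s}\le1$, and let $\ep>0$. There is a continuous function $B(t,\xi)$, of class $C^1$ in $t$, such that for $t\ge t_0$ and $\xi\in\R$,
\[
|w-B|+|t\pt_tB-\cA B|\le C_\ep t^{\ep-\theta(\xi)}(t/t_0)^{\gamma^*(\xi)} .
\]
\end{lem}

\begin{proof}
Choose $d$ so that $\gamma$ oscillates by at most $\ep$ on intervals of length $3d$. Put $B=e^{3i\lambda_1|W_1|^2\log t}Q_tv$. Then $|w-B|=|(Q_t-1)v|$, and $|t\pt_tB-\cA B|$ is the modulus of
\begin{align*}
it\pt_t(Q_tv)-\cN(F_1)Q_tv={}&\big(it\pt_tQ_t-\tfrac1{2t}\pt^2Q_t\big)v+(Q_t-1)\big(\cN(v_1)v\big)\\
&+\big(\cN(v_1)-\cN(F_1)\big)v-\cN(F_1)(Q_t-1)v .
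\end{align*}
The line is covered by finitely many sets $\{g-\ep<\gamma\le g\}$ with $g\ge0$. Fix one of them. There is $\sigma\in(\frac12,\frac52)$ with $\sigma\le s$ such that $|\sigma-\frac12-2\theta|\le2\ep$ on this set. Take a cutoff $\chi$ which equals one on the $d$-neighborhood of $\{\gamma\le g\}$ and has $\gamma\le g+\ep$ on its support.

At a point $\xi$ of the set, we may replace $v$ by $\chi v$ in all the terms above. By \eqref{moll}, \eqref{mult}, \eqref{v1as} and Lemma~\ref{L:local}, each term is
\[
\lessapprox t^{\ep-\theta(\xi)}\|\chi v\|_{H^\sigma}\lessapprox t^{\ep-\theta(\xi)}(t/t_0)^{\gamma^*(\xi)+2\ep}.
\]
It remains to rename $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{as2} and \eqref{sup} remain, and we may assume that $\ep$ is small. Apply Lemma~\ref{L:red} with $t_0=1$ to a multiple of $v_2$, and put $R=t\pt_tB-\cA B$. Then $|w-B|+|R|\lesssim t^{\rho+\ep}$.

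Suppose that $\mu>0$. We have $t\pt_t(t^{\mp\gamma}\Pi_\pm B)=t^{\mp\gamma}\Pi_\pm R$. At points where $\pm\gamma\ge\rho+2\ep$, define
\[
\beta_\pm=\Pi_\pm B(1)+\int_1^\infty\tau^{\mp\gamma}\Pi_\pm R(\tau)\frac{d\tau}\tau .
\]
There $|\beta_\pm|\lesssim1$ and $|\Pi_\pm B-t^{\pm\gamma}\beta_\pm|\lesssim t^{\rho+\ep}$. At the other points put $\beta_\pm=0$. There, integration from $1$ to $t$ gives $|\Pi_\pm B|\lesssim t^{\rho+2\ep}(1+\log t)$. All these bounds are uniform in $\xi$. So $W_2=\beta_++\beta_-$ is bounded and $|w-t^{\cA}W_2|\lesssim t^{\rho+3\ep}$.

Suppose that $\mu=0$. Then $\rho=-\theta_0$ and $|t^{\pm\cA}|\lesssim1+\log t$. We obtain the same estimate with $W_2=B(1)+\int_1^\infty\tau^{-\cA}R(\tau)\,d\tau/\tau$. This proves \eqref{as2}.

Finally, $|t^{\cA}|\lesssim t^{\gamma}$ if $\lambda_6^2\ne\eta^2$, and $t^{\cA}=1+\cA\log t$ otherwise. Since $\rho\le\Gamma-\frac14$, the bound \eqref{sup} follows from \eqref{as2}.
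\end{proof}

\section{Proof of Theorem \ref{T2}}

Throughout this section we assume \eqref{cond} and (H). In particular $\lambda_6\neq0$.

\subsection{The growing mode}
Since the data of $v_2$ can be prescribed at any time, we may start the solution when the ODE is already accurate.

\begin{lem}\label{L:late}
For every $\delta>0$ there are $\delta'>0$ and $C$ such that every solution $v$ of \eqref{v2} satisfies
\[
|w(t,\xi)-(t/t_0)^{\cA}w(t_0,\xi)|\le Ct_0^{-\delta'}(t/t_0)^{\gamma(\xi)}\|v(t_0)\|_{H^s}
\]
whenever $t\ge t_0\ge1$ and $\gamma(\xi)\ge\Gamma_s+\delta$.
\end{lem}

\begin{proof}
At such points $\gamma^*=\gamma$ and $\theta\ge2\delta'$, where $\delta'=\min\{1/2,\delta/4\}$. Use Lemma~\ref{L:red} with $\ep=\delta'$, Duhamel's formula for $B$, and the bound $|(t/\tau)^{\cA}|\lesssim(t/\tau)^\gamma$.
\end{proof}

By \eqref{as2} and \eqref{Pi}, the limit $\beta(\xi)=\lim t^{-\gamma(\xi)}w(t,\xi)$ exists for $\xi\in\Omega$. Letting $t\to\infty$ in Lemma~\ref{L:late}, we get
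\[
|t_0^{\gamma(\xi)}\beta(\xi)-\Pi_+w(t_0,\xi)|\le Ct_0^{-\delta'}\|v_2(t_0)\|_{H^s}.
\]
With $t_0=1$, this shows that $u_{2,0}\mapsto\beta(\xi)$ is a bounded real-linear map on $X^s$. Now take $v_2(t_0)=\zeta\psi$, where $\psi$ is a fixed test function with $\psi(\xi)=1$. Choose $\zeta$ of modulus one so that $w(t_0,\xi)$ lies in the range of $\Pi_+$. If $t_0$ is large, then $\beta(\xi)\ne0$. Thus
\begin{equation}\label{nonzero}
\text{for every $\xi\in\Omega$ there is $u_{2,0}\in X^s$ with $\beta(\xi)\ne0$.}
\end{equation}

Until Section~\ref{S:end} we assume that $u_{1,0}\ne0$. Then $\Gamma>0$ by \eqref{tail}. Put
\[
\delta_0=\min\{\Gamma/2,1/8\},\qquad E=\{\xi:\gamma(\xi)\ge\Gamma-\delta_0\}.
\]
The set $E$ is compact, and $\gamma\ge\Gamma_s+3/8$ on $E$. By \eqref{as2},
\begin{equation}\label{split}
w=t^{\gamma}(\beta+o(1))\ \text{ uniformly on }E,\qquad |w|\lesssim t^{\Gamma-\delta_0}\ \text{ outside }E .
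\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} \textup{(i)}]
By \eqref{split}, $\beta$ is continuous on $E$ and $t^{-\Gamma}\|w\|_{L^\infty}=\max_Et^{\gamma-\Gamma}|\beta|+o(1)$. This gives \eqref{limit}. The limit vanishes exactly on the intersection of the kernels of the maps $u_{2,0}\mapsto\beta(\xi)$ with $\gamma(\xi)=\Gamma$. This is a closed real subspace, and it is proper by \eqref{nonzero}.

If $\beta(\xi_*)\ne0$ and $\gamma(\xi_*)=\Gamma$, we integrate \eqref{split} over a small neighborhood of $\xi_*$. We obtain $\|u_2\|_{L^2}\gtrsim t^{\Gamma-\ep}$ for every $\ep>0$ and large $t$. The upper bound is in \eqref{bounds}.
\end{proof}

For part (ii) we need a solution with a sign property.

\begin{lem}\label{L:sign}
There are $t_0\ge1$ and a solution $v_2$ of \eqref{v2} with $v_2(1)\in Y$ such that
\[
\Re(\bar v_1v_2)\gtrsim t^{\gamma(\xi)}\ \text{ on }[t_0,\infty)\times E,\qquad
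\Re(\bar v_1v_2)\ge-Ct^{\Gamma-\delta_0}\ \text{ on }[1,\infty)\times\R .
\]
\end{lem}

\begin{proof}
The constant $\omega=1+i(\eta-\lambda_6)/\mu$ satisfies $\cA(\omega W_1)=\gamma\,\omega W_1$. Take $v_2(t_0)=\omega v_1(t_0)$. By Lemma~\ref{L:Hs}, $\|v_2(t_0)\|_{H^s}\lesssim t_0^{\delta'/2}$. So Lemma~\ref{L:late} and (H) give
\[
w=(t/t_0)^\gamma(\omega W_1+o(1)),\qquad \Re(\bar v_1v_2)=(t/t_0)^\gamma(|W_1|^2+o(1))
\]
as $t_0\to\infty$, uniformly on $[t_0,\infty)\times E$. Since $|W_1|$ is bounded below on $E$, the first assertion holds for a large fixed $t_0$. The second follows from the first and \eqref{split}.
\end{proof}

\subsection{Estimates on a wave packet}
We now perturb $v_1$ by a small fast wave packet. It crosses a maximum point of $\gamma$ shortly before a large time $T$, and it focuses in a prescribed interval at time $T$.

\begin{prop}\label{P:packet}
Let $v_2$ be as in Lemma~\ref{L:sign}, let $I$ be a nonempty open interval, and let $b<\Gamma_s$. For each large $T$ there is a solution $(\tilde v_1,\tilde v_2)$ of \eqref{v1}--\eqref{v2} with $\tilde v_2(1)=v_2(1)$ such that, as $T\to\infty$,
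\[
\|\tilde v_1(1)-v_1(1)\|_Y\to0,\qquad T^{-b}\sup_I|\tilde v_2(T)-v_2(T)|\to\infty .
\]
\end{prop}

Fix $\xi_*$ with $\gamma(\xi_*)=\Gamma$, and fix $\xi_0\in I\setminus\{\xi_*\}$. After a reflection we may assume that $\xi_0>\xi_*$. Fix $\delta\in(0,\delta_0/2]$ with $\Gamma_s-(s+3)\delta>b$, and put
\[
c=T^\delta,\qquad a=c^{-1}(cT)^{-s}.
\]
In this subsection $1\le t\le T$, and $A\lessapprox B$ means that $A\le C_\ep T^\ep B$ for every $\ep>0$ and large $T$. Take $\psi\in C_c^\infty$ with $\|\psi\|_{L^2}=1$. Let $z$ be the solution of $\cD z=0$ with
\[
z(T,\xi)=T^{1/2}\psi(T(\xi-\xi_0))e^{icT\xi}.
\]

\begin{lem}\label{L:z}
We have $\|z(1)\|_Y\lesssim(cT)^s$ and
\begin{equation}\label{cross}
\int_1^T\|v_1^2z\|_{L^2}\frac{dt}t\lessapprox c^{-1},\qquad
\int_1^T\|v_1z\|_{L^2}\frac{dt}t\lessapprox c^{-1/2}.
\end{equation}
Moreover, for every $\ep>0$ and large $T$,
\begin{equation}\label{main}
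\mathcal I:=\int_1^T\!\!\int_\R\Re(\bar v_1v_2)|z|^2\,d\xi\,\frac{dt}t\gtrsim c^{-1}T^{\Gamma-\ep}.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=T/t-1$, so that $z(t)=U(-\ell/T)z(T)$ and $dt/t=-d\ell/(1+\ell)$. The identity $U(-\tau)\xi U(\tau)=\xi-i\tau\pt$ gives
\begin{equation}\label{var}
\|(\xi-\xi_0+c\ell)z(t)\|_{L^2}\lesssim T^{-1}+\ell .
\end{equation}
Together with $\|z(t)\|_{H^s}=\|z(T)\|_{H^s}\lesssim(cT)^s$, this bounds $z(1)$ in $Y$.

Since $\jb\xi^{-1}\lesssim\jb{\xi-\xi_0+c\ell}/(1+c\ell)$, it follows from \eqref{var} that
\[
\int_1^T\|\jb\xi^{-1}z\|_{L^2}\frac{dt}t\lesssim\int_0^T\frac{d\ell}{1+c\ell}\lesssim\frac{\log T}c .
\]
With \eqref{tail}, this is the first bound in \eqref{cross}. The second follows from $\|v_1z\|_{L^2}^2\le\|v_1^2z\|_{L^2}$ and the Cauchy--Schwarz inequality in $t$.

For \eqref{main} we may assume that $\ep<\delta_0/2$. Choose $0<r<\xi_0-\xi_*$ so that $\gamma\ge\Gamma-\ep$ on $I_*=[\xi_*-2r,\xi_*+2r]$. Consider the times at which $|\xi_0-c\ell-\xi_*|\le r$. At these times $\ell\lesssim c^{-1}$ and $t\ge T/2$, and their total measure for $dt/t$ is comparable to $c^{-1}$. By \eqref{var} and Chebyshev's inequality, at least half of the mass of $z(t)$ then lies in $I_*$. By Lemma~\ref{L:sign}, this part of the integral is $\gtrsim c^{-1}T^{\Gamma-\ep}$. The rest is at least $-CT^{\Gamma-\delta_0}\log T$, which is negligible because $\delta+\ep<\delta_0$.
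\end{proof}

\begin{proof}[Proof of Proposition \ref{P:packet}]
For $\zeta\in\{1,i\}$ take
\[
\tilde v_1(1)=v_1(1)+a\zeta z(1),\qquad\tilde v_2(1)=v_2(1).
\]
The perturbation is $O(c^{-1})$ in $Y$. Put $y=\tilde v_1-v_1$ and $h=\tilde v_2-v_2$. Suprema below are taken over $[1,T]$.

\emph{The first component.} The function $y$ solves the linearized equation with the source $3\lambda_1t^{-1}(2v_1|y|^2+\bar v_1y^2+|y|^2y)$. By Lemma~\ref{L:Hs}, $N(t)=\sup_{[1,t]}\|y\|_{H^1}$ satisfies $N\lessapprox c^{-1}+N^2+N^3$. A continuity argument gives $N\lessapprox c^{-1}$. The same equation in $L^2$ gives $\sup\|y\|_{L^2}\lessapprox a+c^{-1}\sup\|y\|_{L^2}$. Hence
\begin{equation}\label{y}
\|y\|_{L^2}\lessapprox a,\qquad\|y\|_{L^\infty}\lessapprox a^{1/2}\le T^{-1/2}.
\end{equation}
The difference $y-a\zeta z$ vanishes at $t=1$. It solves the linearized equation with a source $t^{-1}O(a|v_1|^2|z|+|y|^2)$. By \eqref{cross} and \eqref{y},
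\begin{equation}\label{yz}
\|y-a\zeta z\|_{L^2}\lessapprox ac^{-1}.
\end{equation}

\emph{The second component.} We have $h(1)=0$ and
\begin{equation}\label{h}
t\cD h=\cN(v_1)h+\mathcal By+R,\qquad
\mathcal By=4\lambda_6\Re(\bar v_1v_2)y+2\lambda_6v_1v_2\bar y,
\end{equation}
where $|R|\lesssim|y|^2|v_2|+|y||h|$. Recall from \eqref{sup} that $\|v_2\|_{L^\infty}\lesssim t^\Gamma$. Let $Z=\sup t^{-\Gamma}\|h\|_{L^2}$. Proposition~\ref{P:L2}, \eqref{cross}, \eqref{y} and \eqref{yz} give
\[
Z\lessapprox\int_1^T\|v_1y\|_{L^2}\frac{dt}t+T^{-1/2}(a+Z)\lessapprox ac^{-1/2}+T^{-1/2}Z .
\]
Therefore $\|h\|_{L^2}\lessapprox ac^{-1/2}T^\Gamma$ and $\|R\|_{L^2}\lessapprox aT^{\Gamma-1/2}$.

\emph{Pairing with the packet.} Write $(f,g)=\int f\bar g\,d\xi$. Since $\cD z=0$, we have $\frac d{dt}(h,z)=-i(\cD h,z)$. We insert \eqref{h} and use
\[
|(\cN(v_1)h,z)|\lesssim\|h\|_{L^2}\|v_1^2z\|_{L^2},\qquad
|(\mathcal B(y-a\zeta z),z)|\lesssim T^\Gamma\|y-a\zeta z\|_{L^2}\|v_1z\|_{L^2}.
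\]
As $T^{-1/2}\le c^{-3/2}$, we arrive at
\[
\Big|(h(T),z(T))+ia\int_1^T(\mathcal B(\zeta z),z)\frac{dt}t\Big|\lessapprox ac^{-3/2}T^\Gamma .
\]
Multiply the expression inside the modulus by $\bar\zeta$, and sum over $\zeta\in\{1,i\}$. The second part of $\mathcal B$ cancels, because the two values of $\bar\zeta^2$ add up to zero. Indicating the dependence of $h$ on $\zeta$, we get
\[
\Big|\sum_\zeta\bar\zeta\,(h_\zeta(T),z(T))+8i\lambda_6a\,\mathcal I\Big|\lessapprox ac^{-3/2}T^\Gamma .
\]
By \eqref{main} with $\ep<\delta/4$, one of the two choices of $\zeta$ satisfies $|(h_\zeta(T),z(T))|\gtrsim ac^{-1}T^{\Gamma-\ep}$. The function $z(T)$ is supported in $I$, and $\|z(T)\|_{L^1}\lesssim T^{-1/2}$. Hence
\[
\sup_I|h_\zeta(T)|\gtrsim ac^{-1}T^{\Gamma+\frac12-\ep}=T^{\Gamma_s-(s+2)\delta-\ep}.
\]
The exponent is larger than $b$, as required.
\end{proof}

\subsection{End of the proof}\label{S:end}

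\begin{proof}[Proof of Theorem \ref{T2} \textup{(ii)}]
Since $|F_2|\lesssim t^\gamma$ and $\rho\le\gamma^*$, the inequality ``$\le$'' in \eqref{cone} follows from \eqref{as2}, for all data satisfying (H).

For the reverse inequality, identify the data with $(v_1(1),v_2(1))\in Y\times Y$. For an open interval $I$ and numbers $b$, $K$, let $\mathcal C(I,b,K)$ be the set of data such that
\[
\sup_I|v_2(t)|\le Kt^b\qquad\text{for all }t\ge1 .
\]
This set is closed, by continuous dependence. Let $\mathcal M(I,b,K)$ be the subset on which (H) holds and $b<\max\{\sup_I\gamma,\Gamma_s\}$. Let $\mathcal M$ be the union of these subsets over intervals with rational endpoints, $b\in\mathbb Q$ and $K\in\mathbb N$. If (H) holds and \eqref{cone} fails for some interval, then the data belong to $\mathcal M$. It remains to show that each $\mathcal M(I,b,K)$ is nowhere dense.

Suppose not. Then $\mathcal C(I,b,K)$ contains a ball centered at a point $(f_1,f_2)$ of $\mathcal M(I,b,K)$. The second equation is real-linear. So there are a neighborhood $\mathcal O$ of $f_1$ and a constant $K'$ such that
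\begin{equation}\label{unif}
\sup_I|\tilde v_2(t)|\le K't^b\|\tilde v_2(1)\|_Y,\qquad t\ge1,
\end{equation}
for all solutions $(\tilde v_1,\tilde v_2)$ with $\tilde v_1(1)\in\mathcal O$ and $\tilde v_2(1)\in Y$. Let $\gamma$ and $\Gamma_s$ be those of $f_1$.

If $\sup_I\gamma>\Gamma_s$, there is $\xi\in I\cap\Omega$ with $\gamma(\xi)>b$. Then \eqref{nonzero} contradicts \eqref{unif}. Otherwise $b<\Gamma_s$ and $\Gamma_s\ge0$, so that $f_1\ne0$. In this case both solutions in Proposition~\ref{P:packet} obey \eqref{unif} for large $T$, which contradicts that proposition.
\end{proof}

\end{document}
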